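# Mean-field dynamics of the XY chain with infinite-range interactions: finite-time chaos and hypersensitivity in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean-field XY chain with strong infinite-range transverse interactions shows the signatures of a chaotic dynamical phase in the thermodynamic limit. After a quench to the Ising point, the magnetization can be made to burst with any prescribed sequence of signs, of length proportional to $g^{1/4}$. Along these trajectories we determine the finite-time Lyapunov exponent, which is of order $\sqrt g$ uniformly in the system size. Near the isotropic point we control the infinite chain for all times. There the sign of the dynamical order parameter alternates more often than any power of the effective coupling, although the Lyapunov exponent of the same trajectories tends to zero.

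## I. Introduction

Trapped ions and atoms in optical cavities realize spin systems whose dynamics is dominated by collective modes. After a quench, the time-averaged magnetization of such a system serves as a dynamical order parameter [1].

Lerose et al. found numerically that competing short- and long-range interactions produce a *chaotic* dynamical phase. In this phase, the sign of the order parameter depends on the quench as the outcome of a coin toss depends on the throw [2, 3]. Later work found a fractal-looking phase diagram [4] and related behavior in the Dicke model [5].

Žunkovič and Zegarra [6] identified this phase in the XY chain with infinite-range transverse interactions. They computed positive finite-time Lyapunov exponents and suggested that these survive in the thermodynamic limit. In the middle of the chaotic region, however, neither the exponents nor the order parameter converged with the system size. To our knowledge, the evidence for the phase has remained numerical.

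We prove both signatures, positive finite-time exponents and hypersensitivity, at strong coupling and for quenches from the family studied in [6]. The proofs use an exact rewriting of the collective motion as a pendulum whose gravity is generated by the pseudospins.

Several tools are borrowed. Shooting for prescribed rotations of a driven pendulum is due to Hastings and McLeod [7]; see also [8]. The energy change in a slow separatrix passage is the Melnikov function of adiabatic chaos [9]. Our long-time estimate follows the weighted Fourier bootstrap used for Landau damping in mean-field models [10, 11]. In [7–9] the drive is prescribed, whereas here its back-reaction must be controlled uniformly in the number of modes.

Section II gives the model and the two theorems, and Section III concludes. The proofs are in Appendices A–E.

## II. Global mean-field interactions

The Hamiltonian is

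$$H=-J\sum_i\left(\cos\eta\,\sigma^x_i\sigma^x_{i+1}+\sin\eta\,\sigma^y_i\sigma^y_{i+1}\right)-\frac{g}{2L}\sum_{i,j}\sigma^z_i\sigma^z_j .$$

We consider the quenches $(-\pi/4,0)\to(\eta,g)$, for which Ref. [6] reports the chaotic phase.

### A. Mean-field equation of motion

Let $J_+=J(\cos\eta+\sin\eta)$ and $\gamma=\tan(\pi/4-\eta)$. We measure $g$ and the mean field $h$ in units of $J_+$, and time in units of $1/(4J_+)$. The Ising point is $\gamma=1$ and the isotropic point is $\gamma=0$.

The Jordan–Wigner transformation gives one unit pseudospin $\vec\phi_q$ for each momentum $q=(2j-1)\pi/L$, $j=1,\dots,L/2$. We write $\langle\cdot\rangle$ for the average over these momenta, which becomes $\pi^{-1}\int_0^\pi dq$ for $L=\infty$. Put

$$x=\cos q,\qquad s=\sin q,\qquad u=\phi^y_q+i\phi^x_q,\qquad z=\phi^z_q .$$

Each pseudospin precesses about $(0,\gamma s,x+h)$:

$$\dot u=i(x+h)u-i\gamma sz,\qquad \dot z=\gamma s\,\mathrm{Im}\,u,\qquad h=g\phi^z,\quad \phi^z=\langle z\rangle. \tag{1}$$

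These equations conserve $h^2/2g+\langle\gamma s\,\mathrm{Re}\,u+xz\rangle$.

As in [6], the initial state is the ground state in a small seed field $\epsilon>0$, here in units of $\sqrt2J$:

$$u(0)=\frac{s}{\sqrt{s^2+\epsilon^2}},\qquad z(0)=\frac{\epsilon}{\sqrt{s^2+\epsilon^2}}. \tag{2}$$

The initial magnetization $m_0=\langle z(0)\rangle$ increases with $\epsilon$ and satisfies $\epsilon/2\le m_0\le C\sqrt\epsilon$. Also, $|u(0)-1|\le z(0)$.

The dynamical order parameter is $\overline{\phi^z}=T^{-1}\int_0^T\phi^z\,dt$. The largest finite-time Lyapunov exponent is $\lambda(t)=t^{-1}\ln\|D\Phi_t\|$. Here $D\Phi_t$ is the linearized flow on perturbations tangent to the spheres, with norm $\langle|\delta\vec\phi|^2\rangle^{1/2}$.

Set $\mu=\sqrt{g\gamma}$ and $\theta=\int_0^th\,dt'$. Equation (1) gives exactly

$$\ddot\theta=\mu^2\,\mathrm{Im}(e^{i\theta}D),\qquad D=\langle se^{-i\theta}u\rangle,\qquad |\dot D|\le1+\gamma. \tag{3}$$

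At large $\mu$, this is a fast pendulum with slowly varying gravity $D$.

We define the momentum $p=h/\mu$ and parametrize the seed by

$$p(0)=\mu m_0/\gamma=e^{-\Lambda\mu}.$$

A **sweep** is a continuous path of pairs $(\mu,\Lambda)$, with $\Lambda\in[1/10,10]$, that runs from $\Lambda=1/10$ to $\Lambda=10$. Varying $\epsilon$ at fixed $g$ gives a sweep. Varying $g$ at fixed small $m_0/\gamma$ also gives one, with $\mu$ of order $\ln(\gamma/m_0)$ throughout.

### B. Bursts and Lyapunov exponents at the Ising point

Let $\gamma=1$, which is `quench II` of [6]. Without a seed, the solution is periodic:

$$h=0,\qquad u^0=s^2+x^2\cos t+ix\sin t,\qquad z^0=sx(1-\cos t).$$

Its gravity is

$$w(t)=\langle s^3\rangle+\langle sx^2\rangle\cos t, \tag{4}$$

which equals $\frac{2}{3\pi}(2+\cos t)$ for $L=\infty$.

A *burst* is one full turn of the pendulum. During a burst, $|\phi^z|$ rises from $O(1/g)$ to order $g^{-1/2}$ and falls back.

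**Theorem 1.** *There is an absolute constant $C_*$ with the following property. Let $L\ge6$ be even or infinite, let $n\ge1$, and take a sweep along which $g\ge C_*n^4$. For every sign sequence $\sigma_1=+1,\sigma_2,\dots,\sigma_n$, the sweep contains an interval on which (a) and (b) hold.*

*(a) For $k=1,\dots,n$, the $k$-th period of length $2\pi$ contains exactly one burst, its sign is $\sigma_k$, and*

$$\Big|\,g\int_0^{2\pi k}\phi^z\,dt-2\pi(\sigma_1+\dots+\sigma_k)\Big|<1 .$$

*(b) For $1\le t\le2\pi n$, uniformly in $L$ and in the signs,*

$$\lambda(t)=\frac{\sqrt g}{t}\int_0^t\sqrt{w(t')}\,dt'+O\big(g^{1/4}+t^2\big),\qquad \lambda(t)\ge\frac{\sqrt g}{3}. \tag{5}$$

*Moreover, for odd $n\ge3$ and $T=2\pi n$, the order parameter changes sign at least $\frac12\binom{n-1}{(n-1)/2}$ times along the sweep.*

The exponent in (5) persists through every burst, so it is more than the instability of the initial state. The number of sign changes grows as $2^{T/2\pi}/\sqrt T$ up to times of order $g^{1/4}$.

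### C. Dynamical order parameter near the isotropic point

We now take $L=\infty$ and $T=\infty$. As $\gamma\to0$ at fixed $\mu$, Eq. (3) becomes

$$\ddot\theta=\mu^2w(t)\sin\theta,\qquad w(t)=\frac2\pi\,\frac{\sin t}{t}. \tag{6}$$

Dephasing makes the gravity reverse repeatedly and decay. Each reversal multiplies the number of possible histories. The decay eventually leaves the pendulum rotating, which corresponds to ferromagnetic order.

**Theorem 2.** *For every $n$ there are constants $\mu_n,c_n>0$ with the following property. Take a sweep with $\mu_*=\min\mu\ge\mu_n$. For all sufficiently small $\gamma>0$, the sweep contains at least $\mu_*^{\,n}$ disjoint open intervals such that:*

*(a) On each interval, $\phi^z(t)$ converges as $t\to\infty$, and its limit satisfies $|\overline{\phi^z}|\ge c_n\sqrt{\gamma/g}$.*

*(b) The sign of $\overline{\phi^z}$ is constant on each interval and alternates from one interval to the next.*

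*(c) On each interval, $\lambda(t)\to0$ as $t\to\infty$.*

Apply the theorem to a sweep with $m_0/\gamma$ fixed. It shows that for every $N$ and every sufficiently small seed, the $(\eta,g)$ phase diagram at $L=T=\infty$ has a cut at constant $\eta$ with at least $N$ sign changes.

### D. Summary and discussion

Theorem 1 proves at strong coupling the suggestion of [6] that finite-time exponents stay positive in the thermodynamic limit, and gives their leading value.

Theorem 2 establishes the coin-toss behavior of [2, 3] at infinite time. A fixed pattern of stripes with power-law spacing cannot account for its count, which exceeds every power of $\mu_*$. The theorem also shows that a hypersensitive order parameter does not require a positive asymptotic Lyapunov exponent.

The results have three limitations:

- The constants are not optimized, so we make no claim at the couplings $g\approx1.5$–$2.5$ simulated in [6].
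- The intervals can be very narrow, and we do not estimate the fraction of the sweep they occupy.
- At the Ising point, the behavior beyond times of order $g^{1/4}$ remains open.

## III. Conclusions

At strong coupling, both signatures of the chaotic dynamical phase persist in the infinite mean-field chain. They come from repeated separatrix passages of a collective pendulum. At the Ising point, the flat quasiparticle band sustains the modulation of this pendulum for many periods. Near the isotropic point, dephasing ends the chaotic stage and fixes its outcome permanently.

## Appendix A: Motion near a saddle

Throughout the appendices, $\mu$ is large, and $c,C$ are positive constants that may change from line to line. A *strip* is the set of angles within $\pi/2$ of a saddle of the pendulum.

**Lemma 1.** *Suppose that $\ddot\vartheta=\mu^2\rho(t)\sin\vartheta+f(t)$, with $0<\rho_0\le\rho\le2$ and $|f|\le K$. Suppose also that $|\vartheta|\le\pi/2$ on an interval $[t_a,t_b]$ of length at most 10. Then, with constants depending only on $\rho_0$ and $K$:*

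*(i) We have*

$$|\vartheta(t)|\le|\vartheta(t_a)|e^{-c\mu(t-t_a)}+|\vartheta(t_b)|e^{-c\mu(t_b-t)}+C\mu^{-2},$$

*and hence $\int|\vartheta|\,dt\le C/\mu$.*

*(ii) Call a time **quiet** if it is at least $\mu^{-3/4}$ away from each endpoint at which $\vartheta\ne0$. At quiet times, $|\vartheta|\le C\mu^{-2}$ and $|\dot\vartheta|\le C/\mu$.*

*(iii) A solution that reaches $|\vartheta|=\pi/2$ from inside does so with nonzero velocity.*

*Proof.* Let $B$ be the right side in (i), with $c^2=2\rho_0/\pi$ and $C=K/c^2$. Then $\ddot B=c^2\mu^2B-K$. At a positive interior maximum of $\vartheta-B$ we would have $\ddot\vartheta-\ddot B\ge c^2\mu^2(\vartheta-B)>0$, which is impossible. The same argument applies to $-\vartheta$, proving (i).

Near a quiet time, (i) gives $|\vartheta|\le C\mu^{-2}$ and thus $|\ddot\vartheta|\le C$. Taylor's formula with step $1/\mu$ gives (ii).

At the edge, the acceleration points strictly outward. Zero velocity would therefore place the solution outside the strip just before, which proves (iii). ∎

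**Shooting principle.** Consider a continuous one-parameter family of solutions that start inside a strip, or enter it transversally. Stop each solution at its first exit or at a fixed time $t_b$, whichever comes first.

The stopping point $(t,\vartheta)$ lies on the arc formed by the lower edge, the segment $t=t_b$, and the upper edge. By (iii), it depends continuously on the parameter. Consequently, every subarc between the stopping points of the two extreme solutions is the image of a parameter subinterval, with endpoints mapped to endpoints.

## Appendix B: Sign sequences at the Ising point

Here $\gamma=1$, and all constants are independent of $L$ and $n$. Taking $C_*$ large makes $n^2/\mu$ as small as needed.

For $k=1,3$ we have $\langle\sin kq\rangle=2/[L\sin(k\pi/L)]$. Therefore

$$\langle sx^2\rangle\ge\frac{2}{3\pi},\qquad w\ge\frac{\langle\sin q\rangle-\langle\sin3q\rangle}{2}\ge\frac1\pi-\frac16>0.15. \tag{B1}$$

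### 1. Back-reaction

Write $\langle su\rangle=re^{i\vartheta}$, with $\vartheta(0)=0$. Put $\psi=e^{-i\vartheta}u$, $\Psi=(\psi,z)$ and $\nu=\dot\vartheta-h$. Define the linear functionals

$$M=\langle s^2z\rangle,\qquad P=\mathrm{Im}\langle sx\psi\rangle,\qquad Y=\mathrm{Re}\langle sx\psi\rangle-M .$$

Equation (1) and the identity $\langle s\psi\rangle=r$ give

$$\begin{aligned}
\dot\vartheta&=\mu p+\nu, & \dot p&=\mu r\sin\vartheta,\\
\dot\psi&=i(x-\nu)\psi-ise^{-i\vartheta}z,\qquad & \dot z&=s\,\mathrm{Im}(e^{i\vartheta}\psi),\\
\dot r&=-P-M\sin\vartheta, & r\nu&=Y+M(1-\cos\vartheta).
\end{aligned}\tag{B2}$$

The pendulum energy $\mathcal E=p^2/2-r(1-\cos\vartheta)$ therefore obeys

$$\dot{\mathcal E}=P(1-\cos\vartheta)-Y\sin\vartheta. \tag{B3}$$

Conservation of the total energy gives $|p|\le3$.

Assume for now that $r\ge1/8$. Then $\dot\nu=(M/r)\dot\vartheta\sin\vartheta+O(1)$, so Lemma 1 applies with $\rho=r+O(1/\mu)$. In particular,

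$$p,\ \dot p,\ \dot\vartheta=O(\mu^{-1}),\qquad \mathcal E=O(\mu^{-2})\qquad\text{at quiet times}. \tag{B4}$$

Let $\Delta=|e^{i\vartheta}-1|$. Using $x^2+s^2=1$ and $\mathrm{Im}\langle s\psi\rangle=0$, we find

$$\dot Y=\nu P-\langle s^2xz\rangle\sin\vartheta-\mathrm{Im}\big[(e^{i\vartheta}-1)\langle s^3\psi\rangle\big].$$

The terms $\pm PY$ cancel in the derivative of $rY$, which leaves

$$\Big|\frac{d}{dt}(rY)\Big|\le C\Delta. \tag{B5}$$

This approximate conservation law prevents exponential growth of the back-reaction.

Define $A(t)=m_0+\int_0^t\Delta\,dt'$ and $d(t)=\langle|\Psi-(u^0,z^0)|\rangle$. We have $d(0)\le2m_0$, and $Y$ vanishes on the unseeded solution. Thus (B5) gives $|Y|\le CA$, and so $|\nu|\le C(A+\Delta)$.

The vectors $\Psi$ and $(u^0,z^0)$ precess about fields that differ by at most $\Delta+|\nu|$. Hence $d\le C(1+t)A$. Comparison with the unseeded solution also gives

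$$|r-w|+|P+\dot w|+|M|+|Y|+|\nu|\le Cd. \tag{B6}$$

The solutions constructed below visit one new strip per period, and cross between strips in time $O(1/\mu)$. Since $m_0\le1/\mu$, Lemma 1(i) then yields

$$A\le C(1+t)/\mu,\qquad d\le C(1+t)^2/\mu. \tag{B7}$$

For $t\le2\pi(n+1)$, Eqs. (B1), (B6) and (B7) imply $r>0.14$. By continuity, the assumption $r\ge1/8$ holds at every stage of the construction.

### 2. The first exit

Consider the first strip, at times $t\le\pi+1$. As long as $\vartheta\ge0$, we have $\dot p\ge\mu\vartheta/4\pi$. Together with $p(0)=\mu m_0$, this gives $A\le Cp/\mu$ and therefore $|\nu|\le Cp/\mu$.

It follows that $\mu p/2\le\dot\vartheta\le2\mu p$. So $\vartheta$ stays positive, and

$$\frac{\mu}{4\pi}\le\frac{d}{dt}\ln(\vartheta+p)\le2\mu. \tag{B8}$$

For $\Lambda=1/10$, the solution leaves through the upper edge before $t=2$. For $\Lambda=10$, it remains inside until $t=\pi+1$.

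Let $t_k=(2k-1)\pi$ denote the minima of $w$. The shooting principle now proves the case $k=1$ of the following statement.

> **(H$_k$)** There is an interval $I_k$ of the sweep on which the solutions have made $k-1$ turns, with signs $\sigma_1,\dots,\sigma_{k-1}$. They next leave their strip in direction $\sigma_k$, at a time $\tau_k\in[t_k-1,t_k+1]$. This time is continuous on $I_k$ and takes its two extreme values at the endpoints.

### 3. Induction

Assume (H$_k$). The time $\tau_k-1/4$ is quiet, so (B3), (B4) and Lemma 1(i) give $\mathcal E(\tau_k)=O(1/\mu)$. Between strips, $p^2/2\ge\mathcal E+1/8$. Every solution therefore enters the next strip transversally, after a time between $c/\mu$ and $C/\mu$.

At the endpoint with $\tau_k=t_k-1$, Eqs. (B1) and (B6) give $P\ge c$ for $|t-\tau_k|\le1/2$. Integrate (B3) from $\tau_k-1/4$. While the solution is in the new strip and $t\le\tau_k+1/2$,

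$$\mathcal E\ge\frac c\mu-\frac{Cn^2}{\mu^2}\ge\frac{c}{2\mu}.$$

The solution must leave before $\tau_k+1/2$, since otherwise $\tau_k+1/4$ would be quiet, contradicting (B4). It leaves in the forward direction, because $\mu|p|\ge c\sqrt\mu>|\nu|$.

At the other endpoint, $P\le-c$, and the same estimate gives $\mathcal E\le-c/2\mu$. This solution also leaves before $\tau_k+1/2$. It cannot pass the saddle, where $\mathcal E\ge0$, so it leaves backward.

The two extreme solutions thus leave through opposite edges before $t_{k+1}-1$. Shooting with $t_b=t_{k+1}+1$ gives an interval $I_{k+1}\subset I_k$ for either value of $\sigma_{k+1}$. This proves (H$_{k+1}$).

On $I_{n+1}$, the times $2\pi k$ with $k\le n$ are quiet, and

$$\int_0^t h\,dt'=\vartheta-\int_0^t\nu\,dt'=\vartheta+O(n^2/\mu).$$

This proves Theorem 1(a).

For odd $n$, there are $\frac12\binom{n-1}{(n-1)/2}$ sequences with $\sigma_1=1$ and $\sigma_1+\dots+\sigma_{n-1}=0$. Their intervals $I_{n-1}$ are disjoint. By (a), each contains both signs of $\overline{\phi^z}$ at $T=2\pi n$, which proves the count of sign changes.

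## Appendix C: Finite-time Lyapunov exponents

Take a trajectory from $I_{n+1}$. For a tangent vector $(\delta\vartheta,\delta p,\delta\Psi)$, put

$$a_\pm=\delta p\pm\sqrt r\,\delta\vartheta,\qquad N=|a_+|+|a_-|+\|\delta\Psi\|.$$

The norm $N$ is equivalent to the original one up to a factor $C\mu$.

Linearizing (B2) gives $|\dot N|\le C\mu N$ and $\|\delta\dot\Psi\|\le CN$ at all times. At quiet times it gives

$$\dot a_\pm=\pm\mu\sqrt r\,a_\pm+O(N). \tag{C1}$$

Consider the cone $|a_+|\ge\mu^{-1/2}(|a_-|+\|\delta\Psi\|)$. At quiet times it is forward invariant, and inside it $|a_+|$ grows at the rate $\mu\sqrt r+O(\sqrt\mu)$. It remains to show that a burst does not undo this growth.

**Lemma 2.** *Let $t_\pm=\tau_k\pm\mu^{-2/3}$, with $k\le n$. If $n^2/\mu$ is small enough, a tangent solution that is in the cone at $t_-$ is also in the cone at $t_+$.*

*Proof.* Otherwise there is a sequence of counterexamples with $n^2/\mu\to0$. All limits below are taken along this sequence, and all suprema and integrals are over $[t_-,t_+]$.

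By (B4), the integral of (B3) is $O(\mu^{-2})$. We also have $\int(1-\cos\vartheta)\,dt\ge c/\mu$ and $\int\Delta\,dt\le C/\mu$. With (B6), these force $\dot w(\tau_k)\to0$. Hence $P=o(1)$ on the window, and $\ddot w(\tau_k)\ge c$.

Subtract a time translation from the tangent solution:

$$(\alpha,\beta,\xi)=(\delta\vartheta,\delta p,\delta\Psi)-\varsigma\,(\dot\vartheta,\dot p,\dot\Psi).$$

Choose the constant $\varsigma$ so that $\alpha(\tau_k)=0$. The result is again a tangent solution. Normalize it by

$$|\varsigma|+\sup\|\xi\|+\sup(|\alpha|+|\beta|)=1. \tag{C2}$$

The original tangent solution then has $N\le C\mu$ and $\|\delta\Psi\|\le C$.

Before the burst, that solution grows inside the cone by a factor of at least $e^{c\mu^{1/3}}$, so $N(t_-)=o(1)$. After the burst, it lies outside the cone at all quiet times up to $t_+$, so (C1) gives $a_\pm(t_+)=o(1)$. Using (B4) and $\|\dot\xi\|\le C$, we obtain

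$$\alpha(t_\pm),\ \beta(t_\pm)=o(1),\qquad \xi(t)=-\varsigma\dot\Psi(t_-)+o(1). \tag{C3}$$

Now linearize (B3) along $(\alpha,\beta,\xi)$:

$$\frac{d}{dt}\delta\mathcal E=P[\xi](1-\cos\vartheta)-Y[\xi]\sin\vartheta+(P\sin\vartheta-Y\cos\vartheta)\alpha .$$

We integrate this identity and estimate its terms.

- At $t_\pm$, $\delta\mathcal E=p\beta-r\alpha\sin\vartheta-r[\xi](1-\cos\vartheta)=o(1/\mu)$.
- The last term integrates to $o(1/\mu)$, because $P=o(1)$ and $|Y|\le Cn/\mu\le C\mu^{-1/2}$.
- At $t_-$, the velocity $\dot\Psi$ differs from that of the unseeded solution by $o(1)$ in the mean. So (C3) gives $P[\xi]=\varsigma\ddot w(\tau_k)+o(1)$ and $Y[\xi]=o(1)$.

It follows that $\varsigma\to0$, and then $\sup\|\xi\|\to0$. By (C2), $\sup(|\alpha|+|\beta|)\to1$.

Rescale time by $\mu$ around a point where this supremum is attained. A subsequence converges locally to a bounded nonzero solution of

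$$\alpha'=\beta,\qquad \beta'=r_*\cos\vartheta_*\,\alpha,$$

with constant $r_*>0$. There are three cases.

1. The point stays within $O(1/\mu)$ of $t_-$ or $t_+$. By (C3), the limit vanishes at one time, so it is zero.
2. The point stays within $O(1/\mu)$ of $\tau_k$. Then $\vartheta_*$ is a separatrix, and every bounded solution has $\alpha$ proportional to $\vartheta_*'$. Since $\vartheta_*'$ has no zeros and $\alpha(\tau_k)=0$, the limit is zero.
3. Otherwise $\cos\vartheta_*=1$ on the whole line, where the only bounded solution is zero.

Each case is a contradiction. ∎

A uniform rotation of the initial pseudospins about the $x$ axis has $|\delta p|\ge c\mu$, $\delta\vartheta=0$ and $\|\delta\Psi\|=1$. It therefore starts in the cone, and by Lemma 2 it returns to the cone after every burst.

Each window $[t_-,t_+]$ changes $\ln N$ by $O(\mu^{1/3})$. Outside the windows, this vector grows at the rate $\mu\sqrt r+O(\sqrt\mu)$, and no vector grows faster than $\mu\sqrt r+C$. Finally, (B6) and (B7) give $\mu|\sqrt r-\sqrt w|\le C(1+t)^2$.

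This proves the formula in (5). The inequality follows from $\sqrt{0.15}>1/3$ when $C_*$ is large. Theorem 1 is proved. ∎

## Appendix D: The limiting pendulum

We study Eq. (6) with $\theta(0)=0$ and $p(0)=e^{-\Lambda\mu}$, where $p=\dot\theta/\mu$. Constants may now depend on $n$.

Put $r=|w|$. For $k\ge1$, the function $r$ has exactly one critical point in $(k\pi,(k+1)\pi)$. It is a maximum, located in $(k\pi+1,k\pi+\pi/2)$, and these maxima decrease strictly with $k$.

On this time interval, the saddles are at $\theta\equiv k\pi\pmod{2\pi}$. The energy $\mathcal E=p^2/2+w\cos\theta-r$ satisfies

$$\dot{\mathcal E}=-\dot r\,[1-\cos(\theta-k\pi)]. \tag{D1}$$

Lemma 1 applies on compact intervals where $r>0$. It gives $|\mathcal E|\le\mu^{-2}$ at quiet times.

**Lemma 3.** *Let $[t_1,t_1+\ell]$ lie in a fixed compact interval on which $r>0$ and $\dot r<0$. Suppose that a solution leaves a strip at $t_1$ with $\mathcal E\ge-\mu^{-2}$. Then it keeps its direction, and $\mathcal E(t_1+\ell)\ge c$. The constant depends only on $\ell$ and the compact interval.*

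*Proof.* The energy is nondecreasing, so we may assume $\mathcal E\le1$. Each passage between strips then lasts at least $c/\mu$ and raises $\mathcal E$ by at least $c/\mu$.

The first passage ends within time $C/\mu$. After $j\ge1$ passages we have $\mathcal E\ge cj/\mu$, so $p\ne0$ and the next turn takes at most $C(j\mu)^{-1/2}$. Thus $j$ turns take at most $C\sqrt{j/\mu}$, and at least $c\ell^2\mu$ turns occur within time $\ell$. ∎

Let $W_k=[k\pi+1/2,k\pi+1]$ for $k\ge1$. Applying Lemma 3 backward in time, with $\ell=1/4$, gives a constant $e_k>0$ with the following property.

> **(R)** If a solution enters a strip during $W_k$, and has $\mathcal E\ge-\mu^{-2}$ at a later time in $W_k$, then $\mathcal E(k\pi)\ge e_k$.

### 1. Multiplication of histories

Call an interval of the sweep *$k$-good* if all its solutions stay in one strip during $W_k$, and its two extreme solutions reach opposite edges at time $k\pi+1$.

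We claim that every $k$-good interval contains at least $c\mu_*$ disjoint $(k+1)$-good intervals.

Set $t_0=(k+1)\pi$, and choose $0<\ell<1/2$ with $2r(t_0-2\ell)<e_{k+1}$. By shooting, pass to a subinterval on which all solutions stay in the strip until $t_0-\ell$, and the extreme ones leave at that time through opposite edges. The time $t_0-2\ell$ is quiet, so (D1) gives

$$\mathcal E(t_0)\le\mu^{-2}+2r(t_0-2\ell)<e_{k+1} \tag{D2}$$

on this entire subinterval.

By Lemma 3, the extreme solutions travel at least $c\mu$ in opposite directions by time $t_0$. On $[t_0,t_0+1]$ the energy is nonincreasing. A solution that reverses there has $\mathcal E<0$, and then stays between two neighboring saddles. It therefore loses at most $2\pi$ of its displacement.

Consequently, $\theta(t_0+1)$ crosses at least $c\mu_*$ strips as the parameter varies. For each of these strips, take a subinterval on which $\theta(t_0+1)$ runs from one edge to the other and is strictly inside in between. These subintervals are disjoint.

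Let $G$ be the set of interior parameters of such a subinterval whose solutions stay in the strip throughout $W_{k+1}$. This set is relatively closed. It also has the following two properties.

- **$G$ is nonempty.** Some solution is exactly at the saddle angle at $t_0+1$, and has $\mathcal E\ge0$ there. By (R) and (D2), it did not enter the strip during $W_{k+1}$.
- **$G$ is open.** For a solution in $G$, the midpoint of $W_{k+1}$ is quiet. By (R) and (D2), the solution is not on an edge at the start of $W_{k+1}$. By Lemma 1(iii), it does not touch an edge at any interior time. At the final time it is strictly inside by construction.

Hence $G$ is the whole interior, and the subinterval is $(k+1)$-good. This proves the claim.

To start the induction, note that $\theta$ and $p$ increase in the first strip, and that (B8) holds for $t\le2$. The solution with $\Lambda=1/10$ thus leaves upward before $t=2$. For $\Lambda=10$, Gronwall's inequality gives $|\theta|\le e^{(t-10)\mu}$.

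Choose $\ell$ as above, with $t_0=\pi$. Follow the sweep from $\Lambda=10$ until the exit time first equals $\pi-\ell$. On this part of the sweep (D2) holds, and $\theta(\pi+1)$ runs from $o(1)$ to at least $c\mu_*$. The preceding argument then produces a 1-good interval.

We conclude that the sweep contains at least $c\mu_*^{\,n+1}$ disjoint $(n+2)$-good intervals.

### 2. Escape

Take one of these intervals. Choose times $t'<t_1$ just after the maximum of $r$ in $((n+2)\pi,(n+3)\pi)$, close enough to it that $|w(t)|\le R:=r(t_1)$ for all $t\ge t_1$.

Shooting gives two solutions that leave the strip at $t'$, one in each direction. Each has a quiet time between the maximum and $t'$, so $\mathcal E(t')\ge-\mu^{-2}$. Lemma 3 and (D1) give $c\le\mathcal E(t_1)\le C$.

For rotating solutions, define the action

$$I(\theta,p,w)=\frac1{2\pi}\int_0^{2\pi}\sqrt{p^2+2w(\cos\theta-\cos\theta')}\,d\theta' .$$

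Its value on the separatrix is $4\sqrt{|w|}/\pi$. Therefore $I(t_1)\ge4\sqrt R/\pi+2c'$ for some $c'>0$. The region

$$|w|\le R,\qquad 4\sqrt R/\pi+c'\le I\le C$$

is compact modulo $2\pi$ in $\theta$, and $|p|\ge c$ on it.

The derivative $\partial_wI$ has zero time average on each orbit with frozen $w$. There is thus a smooth function $F$ on this region, periodic in $\theta$, with

$$p\,\partial_\theta F+w\sin\theta\,\partial_pF=\partial_wI .$$

It follows that

$$\frac{d}{dt}\Big(I-\frac{\dot wF}{\mu}\Big)=-\frac{\ddot wF+\dot w^2\partial_wF}{\mu}=O\Big(\frac1{\mu t}\Big).$$

Up to the time $T_0=\mu^5$, the action changes by $O(\mu^{-1}\ln\mu)$, so the solution stays in the region.

Each $(n+2)$-good interval therefore contains a solution with $\dot\theta(T_0)\ge c\mu$ and a solution with $\dot\theta(T_0)\le-c\mu$.

## Appendix E: Trapping at infinite time

The approximation (6) is valid only for finite times. The next lemma controls the full equations afterwards.

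**Lemma 4.** *Let $\mu$ exceed an absolute constant, and suppose that the solution of (6) has $|\dot\theta(T_0)|\ge5$. Then, for small $\gamma$, the field $h(t)$ of (1)–(2) converges to a limit within distance 2 of this value $\dot\theta(T_0)$, and $\lambda(t)\to0$. The required smallness of $\gamma$ is uniform on compact sets of such $(\mu,\Lambda)$.*

Theorem 2 follows from this lemma. In successive $(n+2)$-good intervals, choose escaping solutions of alternating sign. Apply the lemma to a small neighborhood of each, and take $\mu_n$ so large that $c\mu_*^{\,n+1}\ge\mu_*^{\,n}$.

In the proof, $c$ and $C$ may depend on $(\mu,\Lambda)$, while $C_0$ denotes absolute constants. Since $m_0$ is proportional to $\gamma$, we have $c\gamma^2\le\epsilon\le C\gamma$.

### 1. Bootstrap assumption

Equation (1) gives $|e^{-i\theta}u-e^{ixt}u(0)|\le\gamma t$. Since $\langle se^{ixt}\rangle=w(t)$, we obtain $|D-w|\le\gamma t+m_0$. Hence, as $\gamma\to0$, the solution of (3) converges in $C^1[0,T_0]$ to the solution of (6).

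The map $(u,z,h,x)\mapsto(\bar u,-z,-h,-x)$ is a symmetry of (1). It reverses the sign of the seed, which plays no role below. We may therefore assume $h(T_0)\ge4$.

Set $a=1.01$. Assume that, for some $T_1\ge T_0$,

$$\begin{aligned}
|h(t)-h(T_0)|&\le1, && T_0\le t\le T_1,\\
|h(t)-h(t')|&\le\gamma^{-1/2}(1+t)^{-a},\qquad && 0\le t\le t'\le T_1 .
\end{aligned}\tag{E1}$$

For small $\gamma$, both bounds hold strictly at $T_1=T_0$. We will improve them by a factor of two.

### 2. Rotating frame

Let $h_1=h(T_1)\ge3$ and $k=h-h_1$. Define

$$\omega=\sqrt{(x+h_1)^2+\gamma^2s^2},\qquad \sin\beta=\frac{\gamma s}{\omega},\qquad \cos\beta=\frac{x+h_1}{\omega}.$$

The variable $y=\omega-h_1$ is a smooth reparametrization of $x\in[-1,1]$ that fixes both endpoints. The functions $y-x$ and $\cos\beta-1$ are $O(\gamma^2)$, together with their derivatives in $x$.

The components transverse and parallel to the frozen field are

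$$v=\cos\beta\,\mathrm{Re}\,u-z\sin\beta+i\,\mathrm{Im}\,u,\qquad \zeta=\sin\beta\,\mathrm{Re}\,u+z\cos\beta .$$

With $\Omega=\omega+k\cos\beta$, they satisfy

$$\dot v=i\Omega v+ik\zeta\sin\beta,\qquad \dot\zeta=-k\sin\beta\,\mathrm{Im}\,v,\qquad \dot h=\mu^2\langle s\,\mathrm{Im}\,v\rangle. \tag{E2}$$

For $V=e^{-i(\theta+yt)}v$ and $Z=s\zeta$, the first two equations become

$$\begin{aligned}
\dot V&=ik(\cos\beta-1)V+\frac{i\gamma k}{\omega}e^{-i(\theta+yt)}Z,\\
\dot Z&=-\frac{\gamma k(1-x^2)}{\omega}\,\mathrm{Im}\big(e^{i(\theta+yt)}V\big).
\end{aligned}\tag{E3}$$

### 3. Dephasing

For functions on $[-1,1]$, define

$$\hat F(\tau)=\int_{-1}^1Fe^{iy\tau}dy,\qquad \|F\|_a=\sup_\tau(1+|\tau|)^a|\hat F(\tau)| .$$

Because $a>1$,

$$\int_{\mathbb R}(1+|t|)^{-a}(1+|\tau\pm t|)^{-a}dt\le C_0(1+|\tau|)^{-a}. \tag{E4}$$

Extending a multiplier $\chi$ to a compactly supported $C^2$ function, we deduce that $\|\chi F\|_a\le C_0\|\chi\|_{C^2}\|F\|_a$.

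The initial profile $u_0=u(0)$ obeys two bounds.

- Its total variation is at most 2, so $|\widehat{\chi u_0}|\le C_0\|\chi\|_{C^2}(1+|\tau|)^{-1}$.
- It equals $\sqrt{1-y^2}$ times a function with $C^2$ norm $O(\epsilon^{-5})$. The transform of $\sqrt{1-y^2}$ is $\pi J_1(\tau)/\tau$, so $|\hat u_0|\le C\epsilon^{-5}(1+|\tau|)^{-3/2}$.

Interpolating with weights $49/50$ and $1/50$ gives

$$\|u_0\|_a\le C\epsilon^{-1/10}\le C\gamma^{-1/5}\le\gamma^{-1/4}.$$

Since $sz(0)=\epsilon u_0$, we also have $\|V(0)-u_0\|_a+\|Z(0)\|_a\le C\gamma^{3/4}$.

Integrate (E3) in time. The factors $e^{\pm iyt}$ translate the Fourier transform by $\pm t$. By (E1) and (E4), the resulting integral operator on $(V,Z)$ has norm at most $C\gamma^{1/2}$, measured in $\sup_{t\le T_1}\|\cdot\|_a$. Its Neumann series yields

$$\|V(t)-u_0\|_a+\|Z(t)\|_a\le C\gamma^{1/4}\le1,\qquad t\le T_1. \tag{E5}$$

Now $\langle s\chi v\rangle=\pi^{-1}e^{i\theta}\int\chi\,(dx/dy)\,Ve^{iyt}dy$. Combining the bounds on $u_0$ with (E5), we find

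$$|\langle s\chi v\rangle|\le C_0\|\chi\|_{C^2}\,b(t),\qquad b(t)=\min\big\{(1+t)^{-1},\ \gamma^{-1/4}(1+t)^{-a}\big\}. \tag{E6}$$

### 4. Convergence of the field

For $t\ge T_0$ we have $\Omega=x+h+O(\gamma^2)\ge1$. Equation (E2) gives the exact identity

$$\frac{d}{dt}\Big[h+\mu^2\Big\langle\frac{s\,\mathrm{Re}\,v}{\Omega}\Big\rangle\Big]=-\mu^4\,\langle s\,\mathrm{Im}\,v\rangle\Big\langle\frac{s\cos\beta\,\mathrm{Re}\,v}{\Omega^2}\Big\rangle .$$

The multipliers $\Omega^{-1}$ and $\Omega^{-2}\cos\beta$ have $C^2$ norms bounded by an absolute constant. Moreover, $\int_t^\infty b^2\,dt'\le b(t)$. Hence (E6) implies

$$|h(t)-h(t')|\le C_0\mu^4b(t),\qquad T_0\le t\le t'\le T_1 . \tag{E7}$$

Since $T_0=\mu^5$, the right side is at most $C_0/\mu\le1/2$. For small $\gamma$, it is also at most $\frac12\gamma^{-1/2}(1+t)^{-a}$. For $t\le T_0$, the second bound in (E1) improves simply because $|h|\le C$.

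Both bounds in (E1) have improved, so by continuity they hold for every $T_1$. By (E7), $h(t)=h_\infty+O(t^{-a})$, with $|h_\infty-h(T_0)|\le1/2$.

### 5. Vanishing Lyapunov exponent

Repeat Steps 2 and 3 with $h_1=h_\infty$. Since $k$ is integrable, $V$ and $\zeta$ converge uniformly in $q$, and $\|Z_\infty\|_a\le1$. By the Riemann–Lebesgue lemma, $v\to0$ weakly.

Let $\mathcal R(t,t')$ be the precession propagator along the trajectory. A perturbation satisfies

$$\delta\vec\phi(t)=\mathcal R(t,0)\,\delta\vec\phi(0)+\int_0^t\delta h(t')\,\mathcal R(t,t')\big(\vec\phi(t')\times\vec e_z\big)\,dt'. \tag{E8}$$

Averaging the $z$ component gives a Volterra equation,

$$\delta h(t)=f(t)+\int_0^tK(t,t')\,\delta h(t')\,dt',\qquad |f|\le g\|\delta\vec\phi(0)\|,\quad |K|\le g .$$

At fixed lag $\tau$, the propagator $\mathcal R(t,t-\tau)$ converges uniformly to precession in the limiting field. Only the parallel component of $\vec\phi$ survives the average, so

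$$\lim_{t\to\infty}|K(t,t-\tau)|=g\,\big|\langle\zeta_\infty\sin^2\!\beta\,\sin\omega\tau\rangle\big|=\mu^2\gamma\,\big|\langle sZ_\infty\omega^{-2}\sin\omega\tau\rangle\big|\le\frac{C\gamma}{(1+\tau)^{a}} .$$

For small $\gamma$, the integral of this limit over $\tau$ is below $1/2$. Fix $\kappa>0$. Dominated convergence gives

$$\int_0^t|K(t,t-\tau)|e^{-\kappa\tau}d\tau\le\frac34$$

for all large $t$. Hence $|\delta h(t)|\le C_\kappa e^{\kappa t}\|\delta\vec\phi(0)\|$. Since $\kappa$ is arbitrary, (E8) gives $\limsup\lambda(t)\le0$.

Finally, $\delta\dot h=\mu^2\langle s\,\mathrm{Im}\,\delta u\rangle$ is bounded on finite time intervals, uniformly over unit perturbations. By the Arzelà–Ascoli theorem, the integral in (E8) defines a compact operator. Thus $D\Phi_t$ is an isometry plus a compact operator on an infinite-dimensional space, and its norm is at least 1.

Therefore $\lambda(t)\to0$. This proves Lemma 4 and Theorem 2. ∎
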